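\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\<{\langle}
\def\>{\rangle}
\def\d{\,{\rm d}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\SS{\mathbb{S}}
\def\ls{\lesssim}
\def\p{\partial}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cT{\mathcal T}

\begin{document}

\title{Non-uniqueness for the forced spatially homogeneous\\ Boltzmann equation at critical regularity}
\author{Claude}
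\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

\begin{abstract}
For every very soft inverse power law potential ($\gamma+4s=1$, $-3<\gamma<-1$), we construct a source term for which the spatially homogeneous non-cutoff Boltzmann equation has two different positive solutions starting from the Maxwellian. Both are smooth for positive times, conserve mass, momentum and energy, and have finite entropy dissipation. They are bounded in the critical spaces $L^{3/(3+\gamma+2s)}$ and $H^{-(\gamma+2s+3/2)}$. In every supercritical Lebesgue or Sobolev space they are continuous in time and the source is integrable in time. The cause is a parametric instability of the linearized collision operator, which occurs whatever the shape of the angular kernel. It also implies that, in contrast with the case of Maxwell molecules, the equation without source is not a contraction in any norm.
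\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for
\begin{equation}\label{B}
\p_tf=Q(f,f)+F,\qquad t>0,\quad v\in\R^3,
\end{equation}
where $f\ge0$ is a velocity distribution, $F=F(t,v)$ is a given source, and
\[
Q(g,h)=\int_{\R^3}\int_{\SS^2}B(v-v_*,\sigma)\,(g'_*h'-g_*h)\d\sigma\d v_* .
\]
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The kernel is $B=|v-v_*|^\gamma b(\cos\theta)$, where $\theta$ is the angle between $v-v_*$ and $\sigma$. The function $b$ is supported in $0\le\theta\le\pi/2$, where it satisfies
\[
K_b\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le K_b^{-1}\theta^{-1-2s}
\]
for some $K_b>0$. It is otherwise arbitrary. Our standing assumption is
\begin{equation}\label{A}\tag{A}
-3<\gamma<-1,\qquad 0<s<1,\qquad -1<\gamma+2s<0 .
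\end{equation}
For inverse power laws one has $\gamma+4s=1$, and \eqref{A} is exactly the very soft range.

The critical spaces in this range are $L^{p_c}$ and $H^{-\zeta}$, where
\[
p_c=\frac3{3+\gamma+2s},\qquad \zeta=\gamma+2s+\frac32 .
\]
Dong, Guo and Ji \cite{DGJ} recently obtained uniqueness, for $F=0$ and inverse power laws with $\gamma<-2$, in a space that is stronger than $H^{-\zeta}$ only by a logarithm. One would like to know whether this threshold belongs to the equation or only to the proofs. The analogous threshold for blow-up turned out to be harmless, because the Fisher information decreases \cite{GS,ISV}. One might therefore hope for a hidden monotonicity for the difference of two solutions as well. We show that no norm has such a property, and that in the presence of a source uniqueness does fail at the critical scaling.

\subsection{Preliminaries and main results}

We write $\<v\>=(1+|v|^2)^{1/2}$, $\|f\|_{L^p_k}=\|\<\cdot\>^kf\|_{L^p}$ and $\|f\|_{H^j_k}=\|\<\cdot\>^kf\|_{H^j}$. The pairing in $v$ is $(\cdot,\cdot)$. The Schwartz class is $\cS$, and $\cO$ is the space of smooth functions all of whose derivatives have polynomial growth. We put
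\[
\mu=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad \nu=\gamma+2s,\qquad \delta(p)=\frac3{2s}\Big(\frac1p-\frac1{p_c}\Big).
\]

\begin{definition}\label{def}
A solution of \eqref{B} on $[0,T]$ with datum $f_0$ is a positive function $f\in C^\infty((0,T],\cS)$ that satisfies \eqref{B} for $t>0$, belongs to $W^{1,1}((0,T),L^1_k)$ for every $k$, and has $f(0)=f_0$.
\end{definition}

\begin{theorem}[Non-uniqueness]\label{main}
Assume \eqref{A} and let $j\in\N$. There exist $T>0$, a source $F\in C^\infty((0,T],\cS)$ and two solutions $f_+,f_-$ of \eqref{B} on $[0,T]$ with datum $\mu$, such that the following hold.
\begin{enumerate}
\item[(i)] $f_+(t)\ne f_-(t)$ for every $t\in(0,T]$, while $\|f_+(t)-f_-(t)\|_{H^j_j}\ls t^j$.
\item[(ii)] $\int F(t,v)\,(1,v,|v|^2)\d v=0$. Both solutions conserve mass, momentum and energy, and their entropy dissipation is integrable on $(0,T)$.
\item[(iii)] For all $p\in[1,\infty]$ and $k\ge0$,
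\begin{equation}\label{bounds}
\|f_\pm(t)-\mu\|_{L^p_k}+t\,\|F(t)\|_{L^p_k}\ls t^{\delta(p)},\qquad 0<t\le T .
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{bounds} and the Sobolev embedding, this single example satisfies, for all $k$,
\begin{align*}
&f_\pm\in L^\infty\big([0,T],L^{p_c}_k\cap H^{-\zeta}_k\big),\\
&f_\pm\in C\big([0,T],L^p_k\cap H^{-\zeta'}_k\big),\quad F\in L^1\big([0,T],L^p_k\cap H^{-\zeta'}_k\big)&&\text{if }p<p_c,\ \zeta'>\zeta,\\
&f_\pm\in L^q\big([0,T],L^p_k\big)&&\text{if }\tfrac{2s}q+\tfrac3p>3+\gamma+2s .
\end{align*}
Each of these norms of $F$ becomes arbitrarily small when $T$ is reduced.

The theorem rests on an instability of the linearized operator
\[
L_gh=Q(g,h)+Q(h,g).
\]
We call $g$ \emph{admissible} if it is a Maxwellian (of any mass, mean and temperature) or a nonzero nonnegative function in $C_c^\infty$. A \emph{similarity} of ratio $r$ is a map $\Sigma v=v_0+rOv$ with $O\in SO(3)$. Its push-forward $\Sigma_\#h=r^{-3}h\circ\Sigma^{-1}$ is an isometry of $L^1$.

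\begin{theorem}[Parametric instability]\label{inst}
Assume \eqref{A}. There is a similarity $\Sigma$ of ratio $r\le1/2$ with the following property. For every $\Lambda_0>0$ there are admissible $g_1,\dots,g_n$ such that
\[
\cT=\Sigma_\#\,e^{L_{g_n}}\cdots e^{L_{g_1}}:L^1\to L^1
\]
has an eigenvalue of modulus greater than $\Lambda_0$.
\end{theorem}

We also obtain a statement about the equation without source.

\begin{corollary}[No contracting norm]\label{cor}
Assume \eqref{A}. Let $C>0$, and let $\|\cdot\|$ be any norm on $\{h\in\cS:\int h\,(1,v,|v|^2)\d v=0\}$ that is continuous for the Schwartz topology. There are positive $f_0,g_0\in\cS$, with the mass, momentum and energy of $\mu$, such that any solutions $f,g\in C^1([0,\tau],\cS)$ of $\p_tf=Q(f,f)$ with these data satisfy
\[
\|f(t)-g(t)\|>e^{Ct}\|f_0-g_0\|\qquad\text{for all small }t>0 .
\]
\end{corollary}

\begin{remark}
The source changes sign, and it is essential to our construction. We do not decide whether the equation with $F=0$ has a unique solution for every supercritical datum. However, $F$ cancels in the equation for $h=f_+-f_-$,
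\begin{equation}\label{diff}
\p_th=Q(f_+,h)+Q(h,f_-),
\end{equation}
from which the stability estimate of \cite{DGJ} is derived. Theorem \ref{main} shows that \eqref{diff}, together with positivity, the conservation laws and all the bounds listed above, does not imply $h=0$.
\end{remark}

\begin{remark}
The example misses a uniqueness criterion only by a logarithm. Since $Q(f_+,\cdot)$ generates a contraction of $L^1$ (Proposition \ref{lin}), equation \eqref{diff} gives uniqueness whenever $\|Q(\cdot,f_-(t))\|_{L^1\to L^1}$ is integrable in time. For our solutions this norm is $O(1/t)$.
\end{remark}

\subsection{Previous related work}

For Maxwell molecules the flow is a contraction in the Wasserstein distance, by Tanaka \cite{Tan}, and in a Fourier-based norm, by Toscani and Villani \cite{TV}. Corollary \ref{cor} says that the second result has no analogue under \eqref{A}. For other non-cutoff kernels, uniqueness theorems are due to Desvillettes and Mouhot \cite{DM}, Fournier and Mouhot \cite{FM}, and Fournier and Gu\'erin \cite{FG}. The class in \cite{FG} is $L^1_tL^p_v$ with $p>3/(3+\gamma)$. Our solutions belong to $L^1_tL^p_v$ for every $p<3/(3+\gamma)$.

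The work closest to ours is \cite{DGJ}. It treats a logarithmic refinement of $H^{-\zeta}$ when $\gamma<-2$, and of $H^{-1}$ when $-2\le\gamma<-1$. For the Landau--Coulomb equation, uniqueness at critical regularity is proved in \cite{HJL,GSun}. Gismondi, Golding and Novack \cite{GGN} raise the question whether the critical exponent is intrinsic. They construct singular stationary solutions of an isotropic model.

The published examples of non-uniqueness for the Boltzmann equation that we know of are of a different nature. Wennberg's solutions \cite{Wen}, for hard potentials, gain energy. The recent examples \cite{OAI} are spatially inhomogeneous renormalized solutions for hard spheres.

Our formulation of the problem follows the work of Vishik \cite{Vis} on the forced Euler equations and of Albritton, Bru\'e and Colombo \cite{ABC} on the forced Navier--Stokes equations. The passage from an instability in similarity variables to non-uniqueness comes from these papers and from Jia and \v Sver\'ak \cite{JS}. Adding and subtracting the unstable mode, with its square absorbed in the force, is a device of Golovkin \cite{Gol}, revived by Dolce and Mescolini \cite{DoM}. Iacobelli \cite{Iac} used it to obtain nonnegative solutions of the Vlasov--Poisson equation with a source. The forced constructions just cited start from an unstable steady state. Here the only equilibria are the Maxwellians, which are stable, so the main task is to find an instability at all.

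Among known tools, we use the bounds of He \cite{He}, the cancellation lemma of \cite{ADVW}, and maximum principles in Carleman variables in the manner of Silvestre \cite{Sil}.

\subsection{Explanation of the threshold}

This subsection is heuristic. A bump of mass $M$ and width $l$ interacts with itself at rate $Ml^\gamma$, while a background of unit size diffuses it at rate $l^{-2s}$. The two rates are comparable when $M\sim l^{-\gamma-2s}$, that is, when the $L^{p_c}$ norm of the bump is of order one. A large multiple of such a bump hardly feels the background. An instability of $L_g$ can therefore be repeated at all the scales $l\sim t^{1/2s}$ as $t\to0$.

The role of $\gamma=-1$ is seen by testing $L_g$ against the shear $\vphi=v_1v_2$. Take for $g$ a unit mass at $-e_1$. Then $L_g^*\vphi=-\beta|z|^\gamma z_1z_2$, where $z=v+e_1$ and $\beta>0$. Hence
\[
\p_1\p_2L_g^*\vphi(0)=-\beta(1+\gamma).
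\]
Although collisions tend to make a distribution isotropic, for $\gamma<-1$ they \emph{increase} this component of the Hessian at the origin.

\subsection{Strategy of the proof}

We work with test functions modulo affine functions and build a cycle with three parts.
\begin{enumerate}
\item We increase the shear at the origin as above, pass to a much smaller scale, and repeat. After $N$ steps the gain is $\lambda^N$ with $\lambda>1$, but it is confined to a tiny ball. One more step turns part of the shear into a multiple of $|v|^2$.
\item We take for $g$ a very cold Maxwellian placed in that ball. Since $|v|^2$ is a collision invariant, its coefficient is carried back to unit scale without loss, however small the ball is.
\item The resulting function behaves like a multiple of $|v|^2$ near the origin and grows more slowly at infinity. It is therefore not a collision invariant, and it has shear somewhere. A fixed similarity moves this shear to the origin.
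\end{enumerate}
Only the first part depends essentially on $N$, so the cycle has an eigenvalue of size $\lambda^N$. Repeating it at shrinking scales gives a background $\bar f$ and a nonzero solution of $\p_th=L_{\bar f}h$ that vanishes to high order at $t=0$. The two solutions are $\bar f\pm h$.

\subsection{Organization of the paper}
Section \ref{s2} contains the linear theory. Sections \ref{s3} and \ref{s4} treat the first two parts of the cycle. Theorem \ref{inst} is proved in Section \ref{s5}, and Theorem \ref{main} and Corollary \ref{cor} in Section \ref{s6}. Two technical proofs are given in the appendix.

\section{Auxiliary tools}\label{s2}

\subsection{The linearized operator}
Write $L_g=A_g+R_g$, with $A_gh=Q(g,h)$ and $R_gh=Q(h,g)$. The adjoints are
\[
A_g^*\vphi=\iint Bg_*(\vphi'-\vphi)\d\sigma\d v_*,\qquad R_g^*\vphi=\iint Bg_*(\vphi'_*-\vphi_*)\d\sigma\d v_*,
\]
where the azimuthal integration is performed first. The operator $L_g^*$ annihilates $1$, $v$ and $|v|^2$. For a similarity $\Sigma$ of ratio $r$, put $g^\Sigma=r^{-3-\gamma}g\circ\Sigma^{-1}$. A change of variables gives
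\begin{equation}\label{cov}
\Sigma_\#L_g=L_{g^\Sigma}\Sigma_\#,\qquad tL_g=L_{tg},
\end{equation}
and the same identities hold for $A_g$ and $R_g$. If $g$ is admissible and $t>0$, so is $tg^\Sigma$.

In the Carleman variables $y=v'-v$ and $\xi=v'_*-v$, the measure $B\d\sigma\d v_*$ becomes a measure $\pi$ on $\{y\perp\xi,\ |y|\le|\xi|\}$. It does not depend on $v$, it is even in $y$, and
\begin{equation}\label{pi}
\d\pi\sim|\xi|^{\nu}|y|^{-2-2s}\d_{\xi^\perp}y\d\xi\sim|y|^{-3-2s}|\xi|^{\nu+1}\d_{y^\perp}\xi\d y ;
\end{equation}
see \cite[Section 4]{Sil}. Here $\d_{\xi^\perp}$ and $\d_{y^\perp}$ denote area measures on planes. With the cancellation lemma \cite{ADVW}, we have for some $c_b>0$
\begin{equation}\label{carl}
\begin{aligned}
Q(g,h)(v)&=\int g(v+\xi)\big[h(v+y)-h(v)\big]\d\pi+c_b(|\cdot|^\gamma*g)(v)\,h(v),\\
A_g^*\vphi(v)&=\int g(v+\xi+y)\big[\vphi(v+y)-\vphi(v)\big]\d\pi .
\end{aligned}
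\end{equation}

We shall use the following consequence. Let $g\ge0$ be bounded below by a positive constant on $B_{R+3}$. Suppose that $u\le W$ everywhere and $u(v)=W(v)$ at a point with $|v|\le R$. Keep only $1\le|\xi|\le2$ and $d\le|y|\le2d$ in \eqref{carl} applied to $W-u$. For $0<d\le1/2$ this gives
\begin{equation}\label{damp}
A_gu(v)\le A_gW(v)-c\,d^{-2s}\inf_{B_{R+1}}W+C\,d^{-3-2s}\|u\|_{L^1(B_{R+1})}
\end{equation}
for positive $W$, and the same inequality for $A_g^*$. At any contact point, in the ball or not, $A_gu\le A_gW$ and $A_g^*u\le A_g^*W$.

By \eqref{carl}, $R_gh(v)=\int q_g(w,v)h(w)\d w$ with a kernel $q_g=q^0_g+q^1_g$. We let $q_g^1$ be the contribution of the term $g(v+y)$ for $|y|>1$, so that $q^1_g\ge0$ if $g\ge0$. Symmetry in $y$ gives
\begin{equation}\label{q0}
|q^0_g(w,v)|\ls\big(|v-w|^\gamma+|v-w|^\nu\big)\sup_{B_1(v)}\big(|g|+|\nabla^2g|\big).
\end{equation}
Finally, let $\Phi_g=(|\cdot|^\gamma+|\cdot|^\nu)*|g|$.

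\begin{lemma}\label{basic}
Let $g\in\cS$. The constants in (i) and (ii) are bounded by Schwartz seminorms of $g$.
\begin{enumerate}
\item[(i)] $|A_g^*\<\cdot\>^k|\ls\<v\>^{k+\gamma}$ for all $k\in\R$.
\item[(ii)] $\int|q_g(w,v)|\<v\>^k\d v\ls\<w\>^{k+\nu}$ for $k\ge0$. Moreover $R_g$ is compact on $L^1$, and $R_g^*$ is compact from $L^\infty$ to $C_0(\R^3)$.
\item[(iii)] For $u\in\cS$ we have $|A_gu|\ls\|u\|_{C^2}\Phi_g$ and $\|A_gu\|_{L^1}+\|A_g^*u\|_{L^\infty}\le C_u\|\Phi_g\|_{L^\infty}$, where $C_u$ is a Schwartz seminorm of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=v-v_*$. Then $|v'-v|\le\theta|z|$, and the azimuthal average of $v'-v$ is $-z\sin^2(\theta/2)$. Every point $x$ of the segment $[v,v']$ satisfies $|z|/\sqrt2\le|x-v_*|\le|z|$, so
\begin{equation}\label{seg}
\<v_*\>^{-2}\<v\>\ls\<x\>\ls\<v_*\>^2\<v\>.
\end{equation}
By Taylor's formula, the azimuthal average of $\<v'\>^k-\<v\>^k$ is $O(\theta^2\<v\>^k\<v_*\>^{C_k})$. This proves (i).

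In (ii), the part $q^0_g$ is handled by \eqref{q0}. By the pre-post collisional change of variables, the part $q_g^1$ is at most
\[
\iint B(v-w,\sigma)\mathbf 1_{|v'-v|>1}|g(v)|\<v'\>^k\d\sigma\d v\ls\<w\>^k\int|v-w|^\nu\<v\>^k|g(v)|\d v\ls\<w\>^{k+\nu}.
\]
Since $q_g(w+x,v+x)=q_{g(\cdot+x)}(w,v)$, the map $w\mapsto q_g(w,\cdot)\in L^1$ is continuous. It tends to zero at infinity because $\nu<0$. Both compactness statements follow.

The bounds on $A_gu$ in (iii) follow from \eqref{carl} by splitting at $|y|=1$. For the $L^1$ norm of the term $u(v+y)$ with $|y|>1$, use the same change of variables. For $A_g^*u$, splitting at $\theta=1/|z|$ gives $|\int b\,(u'-u)\d\sigma|\ls\|u\|_{C^2}(1+|z|^{2s})$.
\end{proof}

For a weight $m$, let $\|u\|_m=\|u/m\|_{L^\infty}$ and $\|u\|_{m,2}=\sum_{|\alpha|\le2}\|\p^\alpha u\|_m$. The next two results are proved in the appendix.

\begin{lemma}\label{point}
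Let $m=e^{-\<v\>}$, or $m=\<v\>^{-k}$ with $k\ge4$. Then $|Q(u,w)|\ls\|u\|_m\|w\|_{m,2}\,m$. If $G$ is supported in $B_1$, then for $|v|\ge4$,
\[
|Q(G,w)|\ls\|G\|_{L^1}\|w\|_{m,2}\,m,\qquad |Q(u,G)|\ls\|G\|_{L^1}\|u\|_m\,m .
\]
\end{lemma}

\subsection{The linear flow}

\begin{proposition}\label{lin}
Let $I$ be a compact interval and $g\in C^\infty(I,\cS)$, with $g(t)\ge g_0$ for a fixed admissible $g_0$.
\begin{enumerate}
\item[(i)] The equations $\p_th=L_gh$ and $\p_th=A_gh$ are well posed in $\cS$. Their propagators $U_g(t,t')$ and $V_g(t,t')$ are bounded on $L^1_k$ for all $k\ge0$, and $V_g$ is a contraction of $L^1$.
\item[(ii)] The adjoint equation is well posed in $\cO$ for $L_g$, and in $\cS$ for $A_g$. If $t>t'$, $j\in\N$ and $k\ge4$, then $U_g(t,t')^*$ is bounded from $L^2_{-k}$ to $H^j_{-k-2j/s}$.
\item[(iii)] For $j\in\N$, $k\ge4$ and $0<t-t'\le1$,
\[
\|U_g(t,t')h\|_{H^j_k}\le\Big(\frac{\Theta}{t-t'}\Big)^Ce^{\Theta^C(t-t')}\|h\|_{L^2_{k+2j/s}} .
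\]
Here $C$ depends only on $j,k,g_0$ and the kernel, and $\Theta\ge2$ is a bound on $[t',t]$ for a Schwartz seminorm of $g$ determined by $j$ and $k$.
\end{enumerate}
\end{proposition}

In particular, $e^{tL_g}$ is defined for admissible $g$. We call $g(t)=\sum_i\omega_i(t)g_i$ a \emph{control} on $I$ if the sum is finite, the $g_i$ are admissible, and the $\omega_i\ge0$ are smooth and supported in disjoint compact intervals interior to $I$. By a change of time, the propagators $U_g,V_g$ of a control are products of semigroups.

\begin{lemma}\label{stab}
Let $g$ be a control on $I=[t_-,t_+]$. Then $U_g-V_g$ is compact on $L^1$. Moreover, there is $\eta>0$ with the following property. If $e$ is as in Proposition \ref{lin} and
\begin{equation}\label{small}
\sup_{t\in I}\big(\|\Phi_{e(t)}\|_{L^\infty}+\|R_{e(t)}\|_{L^1\to L^1}\big)\le\eta,
\end{equation}
then $\|U_{g+e}(t_+,t_-)-U_g(t_+,t_-)\|_{L^1\to L^1}\le3$, and $\|U_{g+e}(t,t_-)\|_{L^1\to L^1}\le C_g$ for $t\in I$.
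\end{lemma}

\begin{proof}
Duhamel's formula reads
\begin{equation}\label{duh}
U_g(t,t')=V_g(t,t')+\int_{t'}^tV_g(t,\tau)R_{g(\tau)}U_g(\tau,t')\d\tau .
\end{equation}
By Lemma \ref{basic}(ii), the integrand maps the unit ball of $L^1$ into a compact set independent of $\tau$. This proves compactness. The last assertion follows from the same formula for $g+e$ and Gr\"onwall's lemma.

Let $e_n$ satisfy \eqref{small} with $\eta_n\to0$, and write $V_n=V_{g+e_n}$, $V=V_g$. Then
\[
(V_n-V)(t,t')=\int_{t'}^tV_n(t,\tau)A_{e_n}V(\tau,t')\d\tau=\int_{t'}^tV(t,\tau)A_{e_n}V_n(\tau,t')\d\tau .
\]
Both $V$ and $V^*$ preserve $\cS$. Lemma \ref{basic}(iii) and density therefore show that $V_n\to V$ strongly on $L^1$, and that $V_n^*\vphi\to V^*\vphi$ in $L^\infty$ for $\vphi\in C_0$. By Lemma \ref{basic}(ii), the operators $(V_n-V)R_{g_i}$ and $R_{g_i}(V_n-V)$ then tend to zero in norm.

Iterate \eqref{duh}. In every term of the series except the first, each factor $V_n$ stands next to a factor $R_g+R_{e_n}$, and $R_{e_n}\to0$ in norm. By dominated convergence, $U_{g+e_n}-V_n\to U_g-V$ in norm. Since $\|V_n-V\|\le2$, the claim follows.
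\end{proof}

\section{Amplification of the shear}\label{s3}

For $k>1$ let
\[
E_k=\Big\{h\in L^1_k:\int h\,(1,v)\d v=0\Big\},\qquad X_k=E_k^*=L^\infty_{-k}/\{\text{affine functions}\}.
\]
Define the zoom and the quadratic Taylor term by
\[
Z_\rho\vphi(v)=\rho^{-2}\vphi(\rho v),\qquad \cJ\vphi(v)=\tfrac12\,v\cdot\nabla^2\vphi(0)v .
\]
The operators $Z_\rho$ and $e^{L_g^*}$ act on $X_k$, and they are adjoints of operators on $E_k$. By Taylor's formula,
\begin{equation}\label{zoom}
\|Z_\rho\vphi-\cJ\vphi\|_{X_3}\ls\rho\big(\|\vphi\|_{C^3(B_1)}+\|\vphi\|_{L^\infty_{-3}}\big).
\end{equation}
By Proposition \ref{lin}, $e^{L_g^*}$ maps $L^\infty_{-3}$ into $\cO$, and it is bounded into $C^3(B_1)\cap L^\infty_{-3}$.

\begin{lemma}\label{quad}
There are admissible $g_1,g_2$ with the following property. On the space of quadratic forms, $\cJ e^{L_{g_1}^*}$ has an algebraically simple eigenvalue greater than $1$, which exceeds the modulus of all other eigenvalues. Its eigenvector $P_0$ satisfies $\Delta(e^{L^*_{g_2}}P_0)(0)\ne0$.
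\end{lemma}

\begin{proof}
Let $P=v\cdot(H+cI)v$, with $H$ symmetric and traceless, and let $z=v-v_*$. Then
\[
P'+P'_*-P-P_*=\tfrac12\big(|z|^2\sigma\cdot H\sigma-z\cdot Hz\big),
\]
and the azimuthal average of this expression is $-\frac34\sin^2\theta\;z\cdot Hz$. Hence
\begin{equation}\label{LP}
L_g^*P=-\beta\,\Psi_H*g,\qquad\Psi_H(z)=|z|^\gamma z\cdot Hz,\qquad\beta=\frac34\int_{\SS^2} b\sin^2\theta\d\sigma>0 .
\end{equation}
For a unit vector $w$,
\begin{equation}\label{hess}
\tfrac12\nabla^2\Psi_H(\pm w)=H+\gamma\,(Hw\otimes w+w\otimes Hw)+\tfrac\gamma2\,(w\cdot Hw)\big(I+(\gamma-2)w\otimes w\big).
\end{equation}
Since $P\in\cO$, we also have $\cJ e^{\tau L_g^*}P=P+\tau\cJ L_g^*P+O(\tau^2)$ for each admissible $g$.

The trace of \eqref{hess} is $\frac12\gamma(\gamma+5)\,w\cdot Hw$. It is nonzero for $P=v_1v_2$ and $w=(e_1+e_2)/\sqrt2$. Take $g_2=\tau g$, where $g$ is a narrow bump at $w$ and $\tau$ is small. Then $\Delta(e^{L^*_{g_2}}P)(0)\ne0$ for all $P$ close to $v_1v_2$.

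Now let $g$ be a sum of two bumps converging to $\delta_{e_1}+\delta_{e_2}$. The matrix $\beta^{-1}\cJ L_g^*$ converges to a limit that can be read from \eqref{LP} and \eqref{hess}. The limit annihilates $|v|^2$, and its other eigenvalues are as follows.
\[
\begin{array}{c|c}
\text{eigenvector}&\text{eigenvalue}\\ \hline
v_1v_2&-2(1+\gamma)\\
v_1v_3,\ \ v_2v_3&-(2+\gamma)\\
v_1^2-v_2^2&-2-\gamma(\gamma+2)/2\\
v_1^2+v_2^2-2v_3^2\ \ (\text{modulo }|v|^2)&-2-\gamma(\gamma+2)/6
\end{array}
\]
The first eigenvalue is positive because $\gamma<-1$. It exceeds the second because $\gamma<0$, and the last two are negative. It suffices to take $g_1=\tau g$, with the bumps narrow enough and then $\tau$ small enough.
\end{proof}

We now iterate this step. The iteration has to be controlled in a space of subquadratic functions.

\begin{proposition}\label{amp}
There exist $\rho\in(0,1)$, $\lambda>1$, $a\in(\max\{1,2s\},2)$, $u_*\in X_a$ and $\ell\in E_3$ such that the operator $\cA=Z_\rho e^{L_{g_1}^*}$ satisfies
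\begin{equation}\label{rank1}
\sup_{\|\vphi\|_{X_a}\le1}\big\|\lambda^{-N}\cA^N\vphi-(\ell,\vphi)u_*\big\|_{X_a}\to0\qquad\text{as }N\to\infty .
\end{equation}
Moreover $\Delta(e^{L_{g_2}^*}u_*)(0)\ne0$, and the matrix $\int\ell\,v\otimes v\d v$ is traceless and nonzero.
\end{proposition}

\begin{proof}
\textbf{Step 1: the space $X_3$.} By \eqref{zoom}, $\cA$ converges in norm on $X_3$ to the finite rank operator $\cJ e^{L^*_{g_1}}$ as $\rho\to0$. For small $\rho$, it therefore has a simple real eigenvalue $\lambda>1$, and the rest of its spectrum lies in a disc of smaller radius. Since $\cA$ is an adjoint, the spectral projection has the form $\vphi\mapsto(\ell,\vphi)u_*$ with $\ell\in E_3$.

The projection of $P_0$ tends to $P_0$ as $\rho\to0$. We may thus normalize $(\ell,P_0)=1$, and fix $\rho$ so small that $\Delta(e^{L_{g_2}^*}u_*)(0)\ne0$. Since $\cA|v|^2=|v|^2$ and $\lambda\ne1$, we have $(\ell,|v|^2)=0$. This proves the proposition with $X_3$ in place of $X_a$.

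\textbf{Step 2: an inequality of Lasota--Yorke type.} Fix $a\in(\max\{1,2s\},2)$ and $\lambda_1$ with $\rho^{a-2}<\lambda_1<\lambda$. We claim that
\begin{equation}\label{LY}
\|\cA\vphi\|_{X_a}\le\lambda_1\|\vphi\|_{X_a}+C\|\vphi\|_{X_3}.
\end{equation}
Let $K=\|\vphi\|_{X_a}$ and $K'=\|\vphi\|_{X_3}\le K$. Choose a representative with $|\vphi|\le K'\<v\>^3$. It differs from a representative bounded by $K\<v\>^a$ by an affine function of size $O(K\<v\>)$.

Put $\psi=e^{L^*_{g_1}}\vphi$. Lemma \ref{basic}(i) gives $e^{A^*_{g_1}}\<\cdot\>^a\le\<v\>^a+C\<v\>^{a+\nu}$, and $e^{A^*_{g_1}}$ preserves positivity. With \eqref{duh} and Lemma \ref{basic}(ii), we obtain
\[
|\psi|\le K\<v\>^a+CK\<v\>^{\max\{1,a+\nu\}},\qquad\|\psi\|_{C^2(B_1)}+\|\psi\|_{L^\infty_{-3}}\ls K'.
\]
Let $\tilde\psi=\psi-\psi(0)-v\cdot\nabla\psi(0)$ and $\eta>0$. We use the first bound outside a large ball and the second inside it. This gives
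\[
|\tilde\psi|\le\big((1+\eta)K+C_\eta K'\big)|v|^a .
\]
Applying $Z_\rho$ multiplies the right-hand side by $\rho^{a-2}$, and \eqref{LY} follows.

\textbf{Step 3: conclusion.} Take $\vphi\in C_c^\infty$ with $(\ell,\vphi)=1$. Then $\lambda^{-N}\cA^N\vphi\to u_*$ in $X_3$, and by \eqref{LY} this sequence is bounded in $X_a$. Hence $u_*\in X_a$. For a general $\vphi\in X_a$, the $X_3$ norm of $\cA^N(\vphi-(\ell,\vphi)u_*)$ is $O(\lambda_2^N\|\vphi\|_{X_a})$ for some $\lambda_2<\lambda$. Iterating \eqref{LY} gives \eqref{rank1}.
\end{proof}

\section{Estimates around a Maxwellian}\label{s4}

After rescaling, a Maxwellian of width $\eps$ acting for a unit time becomes $\mu$ acting for the long time $\eps^\gamma$. We therefore need bounds on $e^{tL_\mu^*}$ that are uniform in time and lose no weight. We keep the exponent $a$ of Proposition \ref{amp}, and set
\[
W_a=\<v\>^a,\qquad W_2=2\<v\>^2-\<v\>^a,\qquad W_3=\<v\>^3,
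\]
\[
\cP W(v)=A_\mu^*W(v)+\int|q_\mu(v,u)|\,W(u)\d u .
\]
The following lemma is a form of Povzner's inequality.

\begin{lemma}\label{pov}
We have $\cP W_a\ls\<v\>^\gamma W_a$. There are $R_0,c>0$ such that
\[
\cP W_2<0\quad\text{and}\quad\cP W_3\le-c\<v\>^\gamma W_3\qquad\text{for }|v|\ge R_0 .
\]
\end{lemma}

\begin{proof}
Let $k\in\{a,3\}$, and consider the azimuthal average of $\<v'\>^k+\<v'_*\>^k-\<v\>^k-\<v_*\>^k$. For $k=a$ it is $O(\theta^a|v-v_*|^a)$, because $\nabla W_a$ is H\"older continuous of order $a-1$. For $k=3$ it is $O(\theta^2|v-v_*|^2(\<v\>+\<v_*\>))$. Since $a>2s$, dominated convergence gives
\[
\lim_{|v|\to\infty}|v|^{-k-\gamma}L_\mu^*\<\cdot\>^k=\int_{\SS^2}b\,\Big(\cos^k\frac\theta2+\sin^k\frac\theta2-1\Big)\d\sigma .
\]
The limit is positive for $k=a$ and negative for $k=3$. Also $L_\mu^*\<\cdot\>^2=0$. Since $q^1_\mu\ge0$, estimate \eqref{q0} gives $\cP W\le L_\mu^*W+C\<v\>^\nu$ for each of the three weights. The last term is of lower order, as $\nu<a+\gamma$.
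\end{proof}

\begin{proposition}\label{core}
Let $\vphi_0\in\cO$ with $|\vphi_0|\le\<v\>^2$, and let $\vphi(t)=e^{tL_\mu^*}\vphi_0$. Then, uniformly in $t\ge0$,
\begin{align}
|\vphi(t,v)|&\le C_0\<v\>^2,\label{c1}\\
|\vphi(t,v)|&\ls\|\vphi_0\|_{L^2(\mu)}\<v\>^2+(1+t)^{-1/|\gamma|}\<v\>^3.\label{c2}
\end{align}
If in addition $|\vphi_0|\le\eps^{a-2}\<v\>^a$ for some $\eps\in(0,1]$, then, uniformly in $\eps$,
\begin{equation}\label{c3}
|\vphi(t,v)|\ls\eps^{a-2}\<v\>^a\qquad\text{for }0\le t\le\eps^\gamma .
\end{equation}
Finally, $\|e^{tL_\mu^*}P\|_{L^2(\mu)}\to0$ as $t\to\infty$ for every traceless quadratic form $P$.
\end{proposition}

\begin{proof}
On $\cO\subset L^2(\mu)$, the operator $-L_\mu^*$ is symmetric, with quadratic form
\[
\frac14\iiint B\mu\mu_*(\vphi'+\vphi'_*-\vphi-\vphi_*)^2\d\sigma\d v_*\d v .
\]
Solutions in $\cO$ are orbits of the semigroup associated with its Friedrichs extension. The kernel of this extension consists of the collision invariants. Thus $\|\vphi(t)\|_{L^2(\mu)}$ is nonincreasing, and the last assertion follows from the spectral theorem.

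For the pointwise bounds, consider
\[
W=D_2W_2+D_3(t)W_3,\qquad D_2\ge0,\quad D_3>0,\quad|D_3'|\le D_3,
\]
with $|\vphi_0|<W(0)$. Locally in time, $\vphi=O(\<v\>^2)$ by Proposition \ref{lin}(i). If the inequality $|\vphi|<W$ ever fails, there is therefore a first contact point $(t,v)$. Changing the sign of $\vphi$ if necessary, we have at this point
\begin{equation}\label{contact}
\vphi=W,\qquad\p_tW\le\p_t\vphi\le\cP W .
\end{equation}
If $|v|\le R_0$, inequality \eqref{damp} gives the better bound
\[
\p_t\vphi\le(C-cd^{-2s})(D_2+D_3)+C_d\|\vphi_0\|_{L^2(\mu)} .
\]
Fix $d$ so that $C-cd^{-2s}\le-2\<R_0\>^3$. Since $\p_tW\ge-\<R_0\>^3D_3$, no contact is possible in $B_{R_0}$ as long as $D_2\ge C_d\|\vphi_0\|_{L^2(\mu)}$.

\emph{Proof of \eqref{c1}.} Take for $D_2$ a large constant and for $D_3$ any positive constant. For $|v|\ge R_0$ we have $\cP W<0=\p_tW$, which contradicts \eqref{contact}. Now let $D_3\to0$.

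\emph{Proof of \eqref{c2}.} Take $D_2=C_d\|\vphi_0\|_{L^2(\mu)}$ and $D_3=C_1(1+t)^{-1/|\gamma|}$ with $C_1>1$. By \eqref{c1}, a contact point satisfies $D_3\<v\>\le C_0$, that is,
\[
\<v\>^\gamma\ge(C_1/C_0)^{|\gamma|}(1+t)^{-1}.
\]
If $C_1$ is large and $|v|\ge R_0$, Lemma \ref{pov} then gives $\cP W<-(1+t)^{-1}D_3W_3\le\p_tW$. This is again a contradiction.

\emph{Proof of \eqref{c3}.} We use instead $W=C_1e^{C_2\eps^{-\gamma}t}\eps^{a-2}W_a+D_3W_3$, with $D_3>0$ constant. By \eqref{c1}, for large $C_1$ a contact point satisfies $\<v\>\ge\<R_0\>/\eps$. There $\<v\>^\gamma\le\eps^{-\gamma}$, so $\cP W<\p_tW$ if $C_2$ is large. Let $D_3\to0$ to conclude.
\end{proof}

\section{Proof of the instability}\label{s5}

\begin{proof}[Proof of Theorem \ref{inst}]
\textbf{Step 1: return to unit scale.} For $N\ge1$ put $\eps=\rho^{2N}$ and $\mu_\eps=\eps^{-3}\mu(\cdot/\eps)$. Define
\[
\cC_N=e^{L^*_{\mu_\eps}}Z_{\rho^{-N}}e^{L_{g_2}^*}.
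\]
Given $u\in X_a$, let $\psi\in\cO$ be the representative of $e^{L^*_{g_2}}u$ with $\psi(0)=0$ and $\nabla\psi(0)=0$. Then $|\psi|\ls\|u\|_{X_a}\min\{|v|^2,|v|^a\}$. By \eqref{cov},
\[
\cC_Nu=Z_{1/\eps}\,e^{\eps^\gamma L_\mu^*}\vphi_0,\qquad\vphi_0=Z_{\rho^N}\psi .
\]
Here $|\vphi_0|\ls\|u\|_{X_a}\min\{|v|^2,\eps^{a-2}|v|^a\}$. Thus \eqref{c3} gives
\begin{equation}\label{CN}
|\cC_Nu|\ls\|u\|_{X_a}(\eps+|v|)^a .
\end{equation}
In particular, the operators $\cC_N$ are bounded on $X_a$ uniformly in $N$.

Now take $u=u_*$ and write $\chi_N=\cC_Nu_*$. By Proposition \ref{amp}, $\cJ\psi=c_*|v|^2+P$ with $c_*\ne0$ and $P$ traceless. As $N\to\infty$, we have $\vphi_0\to\cJ\psi$ in $L^2(\mu)$. Consider
\[
\tilde\vphi(t)=e^{tL_\mu^*}\vphi_0-c_*|v|^2=e^{tL_\mu^*}\big(\vphi_0-c_*|v|^2\big).
\]
At time $\eps^\gamma/2$, Proposition \ref{core} shows that $\tilde\vphi$ is $O(\<v\>^2)$ and that its norm in $L^2(\mu)$ is $o(1)$. We apply \eqref{c2} on $[\eps^\gamma/2,\eps^\gamma]$ and scale back, obtaining
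\[
\big|\chi_N-c_*|v|^2\big|\ls o(1)(\eps+|v|)^2+(\eps+|v|)^3 .
\]
Along a subsequence, $\chi_N$ converges weakly-$*$ in $L^\infty_{-a}$ to a function $\chi$ with
\begin{equation}\label{chi}
|\chi|\ls|v|^a,\qquad\big|\chi-c_*|v|^2\big|\ls|v|^3 .
\end{equation}

\textbf{Step 2: choice of $\Sigma$.} We claim that $(\ell,\chi\circ\Sigma)\ne0$ for some similarity $\Sigma$ of ratio at most $1/2$. Suppose not. Averaging over translations, the same pairings vanish for every mollification $\tilde\chi$ of $\chi$. Take $\Sigma v=v_0+rOv$, divide by $r^2$, and let $r\to0$. By \eqref{zoom},
\[
\operatorname{tr}\Big(O^{T}\nabla^2\tilde\chi(v_0)\,O\int\ell\,v\otimes v\d v\Big)=0\qquad\text{for all }v_0\in\R^3,\ O\in SO(3).
\]
The rotations of a nonzero traceless symmetric matrix span all traceless symmetric matrices. Hence $\nabla^2\tilde\chi$ is everywhere a multiple of the identity, and $\tilde\chi$ is a combination of $1$, $v$ and $|v|^2$. Its growth is subquadratic, so it is affine. Then $\chi$ is affine too, which contradicts \eqref{chi}. We fix such a $\Sigma$. It does not depend on $N$.

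\textbf{Step 3: the eigenvalue.} Let $g^{(i)}$ denote the function $g^\Sigma$ of \eqref{cov} with $\Sigma$ replaced by the dilation $v\mapsto\rho^iv$. Set
\[
\cT_N=\Sigma_\#\,e^{L_{g_1^{(0)}}}\cdots e^{L_{g_1^{(N-1)}}}\,e^{L_{g_2^{(N)}}}\,e^{L_{\mu_\eps}} .
\]
This operator has the required form, and by \eqref{cov} its adjoint is $\vphi\mapsto\cC_N\cA^N(\vphi\circ\Sigma)$. By \eqref{rank1} and \eqref{CN}, $\lambda^{-N}\cT_N$ differs by $o(1)$, in operator norm on $E_a$, from
\[
h\mapsto(h,\chi_N)\,\Sigma_\#\ell .
\]
These rank one operators are uniformly bounded. Along the subsequence, their eigenvalues $(\ell,\chi_N\circ\Sigma)$ converge to $z_*=(\ell,\chi\circ\Sigma)\ne0$. Their resolvents are thus uniformly bounded on the circle $|z-z_*|=|z_*|/2$ for large $N$. Comparing spectral projections, we see that $\lambda^{-N}\cT_N$ has an eigenvalue inside this circle. Therefore $\cT_N$ has an eigenvalue of modulus at least $\lambda^N|z_*|/2$, with a complex eigenfunction in $E_a\subset L^1$.
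\end{proof}

\section{Proof of non-uniqueness}\label{s6}

Take $\cT$ from Theorem \ref{inst}, and let $\Lambda>4$ be its spectral radius on $L^1$. After conjugation by a translation, we may assume that $\Sigma=rO$ is linear. Put
\[
\kappa=\frac{\log(\Lambda/2)}{2s\log(1/r)} .
\]
Since $r$ is fixed, $\kappa$ can be made as large as we wish. Below, multiplicative constants may depend on $\cT$, but \emph{the exponents denoted by $C$ do not}. From now on $m=e^{-\<v\>}$.

\subsection{The background}

By Lemma \ref{stab}, $\cT$ is a compact perturbation of a contraction. Its spectrum on $|z|=\Lambda$ is therefore isolated from the rest. Let $L^1=Y\oplus Y'$ be the corresponding real invariant splitting. There are $\Lambda/2<\Lambda_1<\Lambda_2<\Lambda$ such that, for large $J$,
\[
\|\cT^Jx\|\ge\Lambda_2^J\|x\|\quad(x\in Y),\qquad\|\cT^Jx'\|\le\Lambda_1^J\|x'\|\quad(x'\in Y').
\]
Let $\mathcal K=\{x+x':\|x'\|\le\|x\|\}$. We fix $J$ so large that
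\begin{equation}\label{cone}
\begin{gathered}
\text{every operator $S$ with $\|S-\cT^J\|\le3$ maps $\mathcal K$ into itself,}\\
\text{and on $\mathcal K$ it multiplies the norm of the $Y$ component by at least $(\Lambda/2)^J$.}
\end{gathered}
\end{equation}

Let $g(t)=\sum_i\omega_i(t)g_i$ be a control on $[0,1]$, with $\int\omega_i=1$ and ordered supports, so that $\Sigma_\#U_g(1,0)=\cT$. For a small $\vartheta>0$, set $t_n=\vartheta r^{2sn}$ and $\tau_n=t_n-t_{n+1}$, and define
\[
G(t)=\tau_n^{-1}\,g\Big(\frac{t-t_{n+1}}{\tau_n}\Big)^{\Sigma^n},\qquad t_{n+1}\le t\le t_n .
\]
This function is smooth for $t>0$. It has width $r^n\sim t^{1/2s}$ and mass $O(t^{\delta(1)})$, where $\delta(1)=-\nu/2s$. Define
\[
\bar f=f_b+G,\qquad f_b=M_t+t^{\delta(1)}m,
\]
where $M_t$ is the Maxwellian for which $\bar f(t)$ has the mass, momentum and energy of $\mu$. The parameters of $M_t$ differ from those of $\mu$ by $O(t^{\delta(1)})$, and their time derivatives are $O(t^{\delta(1)-1})$.

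We choose $T=t_{n_0}\le1$ small, depending on $\vartheta$. On $(0,T]$, the function $f_b$ then stays in a bounded subset of $\cS$ and above a Maxwellian, both independent of $\vartheta$ and $\cT$. By scaling,
\begin{equation}\label{fbar}
\|\bar f-\mu\|_{L^p_k}+t\|\p_t\bar f\|_{L^p_k}\ls t^{\delta(p)},\qquad\|\bar f\|_{m,2}\ls t^{-C_1},\quad C_1=\frac5{2s}.
\end{equation}
Likewise, each Schwartz seminorm of $\bar f$ is $O(t^{-C})$. Since each $g_i$ is Gaussian or compactly supported, a smooth cutoff gives $G=G^{\rm in}+G^{\rm out}$ with
\begin{equation}\label{split}
\operatorname{supp}G^{\rm in}\subset B_1,\qquad\|G^{\rm in}\|_{L^1}+\|G^{\rm out}\|_{m,2}\ls t^{\delta(1)} .
\end{equation}

On the interval $[t_{n+J},t_n]$, with $n\ge n_0$, we pull back by $\Sigma^n$ and divide time by $t_n$. By \eqref{cov}, $G$ becomes a control on $[r^{2sJ},1]$ that is independent of $n$ and $\vartheta$. The part $f_b$ becomes $e_n=t_nr^{(3+\gamma)n}f_b\circ\Sigma^n$, and
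\begin{equation}\label{en}
\|\Phi_{e_n}\|_{L^\infty}+\|R_{e_n}\|_{L^1\to L^1}\ls t_n+t_nr^{-2sn}\le2\vartheta,
\end{equation}
with a constant independent of $\vartheta$. We fix $\vartheta$ so small that Lemma \ref{stab} applies. It yields
\begin{equation}\label{block}
\big\|\Sigma_\#^{1-n}\,U_{\bar f}(t_n,t_{n+J})\,\Sigma_\#^{n+J-1}-\cT^J\big\|_{L^1\to L^1}\le3,\qquad n\ge n_0 .
\end{equation}

\subsection{A linearized solution starting from zero}

\begin{proposition}\label{anc}
Let $j\ge6$ and $K>0$. If $\kappa$ is large enough, there is a solution $h\in C^\infty((0,T],\cS)$ of $\p_th=L_{\bar f}h$ such that $h(t)\ne0$ for all $t\in(0,T]$, and
\begin{equation}\label{hb}
\|h(t)\|_m+\|h(t)\|_{H^j_j}+\|h(t)\|_{\sqrt m,2}\ls t^K .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the $L^1$ bound.} Fix $x_0\in C_c^\infty$ in the interior of $\mathcal K$. For $n\in n_0+J\N$, let $h_n$ be the solution on $[t_n,T]$ whose value at $t_n$ is a multiple of $\Sigma_\#^{n-1}x_0$. By \eqref{cone} and \eqref{block}, we can normalize it by $\|h_n(T)\|_{L^1}=1$. These same facts, with the last bound of Lemma \ref{stab}, give
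\begin{equation}\label{L1}
\|h_n(t)\|_{L^1}\ls t^\kappa,\qquad t_n\le t\le T,
\end{equation}
uniformly in $n$. In particular $|h_n(t_n)|\ls t_n^{\kappa-3/2s}m$.

\textbf{Step 2: the pointwise bound.} Let $C_2=3C_1/2s$ and assume $\kappa>C_2$. For $0<\eta<1$ consider
\[
W=\alpha(t)\big(m+\eta\<v\>^{-4}\big),\qquad\alpha(t)=D\,t^{\kappa-C_2}e^{D't}.
\]
If $D$ is large, then $|h_n|<W$ at time $t_n$. Since $h_n$ is a Schwartz function, a failure of this inequality produces a first contact point. Up to a change of sign, we have there
\[
h_n=W,\qquad D'W\le\p_tW\le Q(\bar f,h_n)+Q(h_n,\bar f).
\]
We estimate the right-hand side by Lemma \ref{point}, used for each of the two weights in $W$.

If $|v|\ge4$, then \eqref{split} gives
\[
Q(\bar f,h_n)+Q(h_n,\bar f)\le Q(\bar f,W)+|Q(h_n,\bar f)|\ls W .
\]
This is impossible if $D'$ is large.

If $|v|\le4$, we use \eqref{damp}, \eqref{fbar} and \eqref{L1}. The right-hand side is at most
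\[
\big(c_1t^{-C_1}-c_2d^{-2s}\big)\alpha(t)+c_3d^{-3-2s}t^\kappa
\]
for some positive constants $c_i$. Take $d=c_4t^{C_1/2s}$ with $c_4$ small, and then take $D$ large. The expression becomes negative, which is again impossible.

Letting $\eta\to0$, we conclude that $|h_n(t)|\ls t^{\kappa-C_2}m$, uniformly in $n$.

\textbf{Step 3: the limit.} Apply Proposition \ref{lin}(iii) on intervals $[t-t^C/2,t]$, with $C$ so large that the exponential factor stays bounded. This gives
\[
\|h_n(t)\|_{H^i_k}\ls t^{\kappa-C(i,k)}\qquad\text{for }2t_n\le t\le T\text{ and all }i,k .
\]
A subsequence therefore converges in $C_{\rm loc}((0,T],\cS)$ to a solution $h$ with $\|h(T)\|_{L^1}=1$. By forward uniqueness, $h(t)\ne0$ for all $t$. For large $\kappa$ we obtain the first two bounds in \eqref{hb}. The third follows by interpolation on unit balls between $|h|\ls t^Km$ and $\|h\|_{C^4}\ls t^K$.
\end{proof}

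\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $j\ge6$. Take $h$ from Proposition \ref{anc}, with $K\ge\max\{j,\delta(1),C_1\}$. After multiplying it by a small constant, we have $|h|\le t^{\delta(1)}m$. Set
\[
f_\pm=\bar f\pm h,\qquad F=\p_t\bar f-Q(\bar f,\bar f)-Q(h,h).
\]
Then $f_\pm\ge M_t>0$. Since
\[
Q(f_\pm,f_\pm)=Q(\bar f,\bar f)\pm L_{\bar f}h+Q(h,h),
\]
both functions satisfy \eqref{B} for $t>0$. By Lemma \ref{point}, \eqref{fbar} and \eqref{hb}, the function $\p_th=L_{\bar f}h$ is bounded in every $L^1_k$. Together with \eqref{fbar}, this shows that $f_\pm$ are solutions with datum $\mu$ in the sense of Definition \ref{def}. Statement (i), and the bound on $f_\pm-\mu$ in \eqref{bounds}, also follow from \eqref{fbar} and \eqref{hb}.

We turn to the bound on $F$. The term $\p_t\bar f$ is covered by \eqref{fbar}. The other terms are estimated in $L^p_k$ as follows.
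\begin{itemize}
\item By Lemma \ref{point}, $Q(h,h)$ is $O(t^{2K})$. Since $Q(M_t,M_t)=0$, the term $Q(f_b,f_b)$ is $O(t^{\delta(1)})$.
\item On $[t_{n+1},t_n]$ we have $Q(G,G)=\tau_n^{-2}Q(g,g)^{\Sigma^n}$, which is $O(t^{\delta(p)-1})$.
\item For $|v|\ge4$, Lemma \ref{point} and \eqref{split} give $|Q(G,f_b)|+|Q(f_b,G)|\ls t^{\delta(1)}m$.
\item By Lemma \ref{basic}(iii), $\|Q(G,f_b)\|_{L^p(B_4)}\ls\|G\|_{L^1}+\|G\|_{L^p}\ls t^{\delta(p)}$.
\item Finally, $Q(f_b,G)=(t_n\tau_n)^{-1}(A_{e_n}g)^{\Sigma^n}$. By Lemma \ref{basic}(iii) and \eqref{en}, $A_{e_n}g$ is bounded in $L^1\cap L^\infty$. Hence $\|Q(f_b,G)\|_{L^p(B_4)}\ls t^{\delta(p)-1}$.
\end{itemize}
As $\delta(p)\le\delta(1)$, this proves (iii).

The mass, momentum and energy of $h$ are constant in time and tend to zero as $t\to0$, so they vanish. Those of $\bar f$ are constant by construction. This gives the first part of (ii). If $\mathcal D$ denotes the entropy dissipation, then for $f=f_\pm$ and $\tau>0$,
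\[
\int_\tau^T\mathcal D(f)\d t=\int f\log f\d v\,\Big|_{t=\tau}-\int f\log f\d v\,\Big|_{t=T}+\int_\tau^T\!\!\int F\log f\d v\d t .
\]
We have $|\log f|\ls\<v\>^2+|\log t|$. By \eqref{bounds}, the right-hand side stays bounded as $\tau\to0$. This completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The norm is bounded by a multiple of the $H^j_j$ norm for some $j\ge1$. Apply Theorem \ref{main} with this $j$, and let $w=f_+-f_-$. The function $\log\|w(t)\|$ is locally Lipschitz on $(0,T]$ and tends to $-\infty$ as $t\to0$. Its derivative therefore exceeds $C$ at some time $t_*$.

Put $f_0=f_+(t_*)$ and $g_0=f_-(t_*)$. Since the source cancels,
\[
w(t_*)=f_0-g_0,\qquad\p_tw(t_*)=Q(f_0,f_0)-Q(g_0,g_0).
\]
These are also the value and the derivative at $t=0$ of $f-g$, where $f,g$ solve the equation without source. The right derivative of a norm along a differentiable curve depends only on these two vectors. Hence the right derivative of $\log\|f-g\|$ at $t=0$ exceeds $C$.
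\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{point}]
Normalize $\|u\|_m=\|w\|_{m,2}=1$. Conservation of energy gives $|v'|^2+|v'_*|^2\ge|v|^2$. For both kinds of weights, it follows that
\begin{equation}\label{a1}
m(v')m(v'_*)\ls m(v)\min\{\<v'\>,\<v'_*\>\}^{-4}.
\end{equation}
For the exponential weight we used $\sqrt{x^2+y^2}\le x+y/2$ for $0\le y\le x$.

Let $\Gamma(\xi)=\min\{1,(\<v\>/|\xi|)^4\}$. Then
\begin{gather}
m(v+\xi)\ls m(v)\Gamma(\xi)\qquad\text{if }|\xi|\ge4\<v\>,\label{a2}\\
|y|^{-3-2s}\int_{y^\perp}|\xi|^{\nu+1}\Gamma(\xi)\d\xi\ls\<v\>^\gamma\qquad\text{if }|y|\ge\<v\>/2 .\label{a3}
\end{gather}
By \eqref{q0}, all terms of $Q(u,w)$ in \eqref{carl} are $O(m\Phi_m)=O(m)$, except for one that is bounded by
\[
\int_{|y|>1}m(v')m(v'_*)\d\pi .
\]
We split this integral into two regions.

Suppose first that $|v'_*|\le|v'|$ or $|y|\le\<v\>/2$. We claim that the integrand is $O(m(v)\<v'_*\>^{-4})$. In the first case this is \eqref{a1}. In the second case $\<v'\>\ge\<v\>/2$, which suffices for a polynomial weight. For the exponential weight, use \eqref{a1} if $|v'_*|\le3\<v\>$, and $m(v'_*)\le m(v)e^{-2|v'_*|/3}$ otherwise. By the first form of \eqref{pi}, this region contributes $O\big(m\,(|\cdot|^\nu*\<\cdot\>^{-4})\big)=O(m)$.

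In the remaining region, \eqref{a1} and \eqref{a2} bound the integrand by a multiple of $m(v)\<v'\>^{-4}\Gamma(\xi)$. The second form of \eqref{pi} and \eqref{a3} give $O(m)$ again.

Now let $|v|\ge4$. In $Q(G,w)$ we have $|v'_*|\le1$, so $|\xi|\ge3$ and $|v'|\ge|v|-1$. Thus $m(v')\ls m(v)$, and the bound follows from \eqref{carl}. In $Q(u,G)=\int u(v+\xi)G(v+y)\d\pi$ we have $|v'|\le1$, so $|y|\ge\<v\>/2$ and $|v'_*|\ge|v|-1$. With \eqref{a2}, this gives $m(v+\xi)\ls m(v)\Gamma(\xi)$, and \eqref{a3} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
We use two results from \cite{He}, valid for $-1<\gamma+2s<0$. By Theorem 1.1(3) there, for real $w_1,w_2$ with $w_1+w_2=\gamma+2s$,
\begin{equation}\label{upper}
|(Q(g,h),\vphi)|\ls\big(\|g\|_{L^1_w}+\|g\|_{L^2_w}\big)\|h\|_{H^s_{w_1}}\|\vphi\|_{H^s_{w_2}},
\end{equation}
where $w$ depends on $w_1,w_2$, and $g$ may change sign. Next let $\cE_g(u)=\iiint Bg_*(u'-u)^2$. Theorem 1.2(2) of \cite{He} applied to $g_0$, together with the cancellation lemma, gives
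\begin{equation}\label{coer}
\cE_g(u)\ge\cE_{g_0}(u)\ge c\|u\|^2_{H^s_{\gamma/2}}-C\|u\|^2_{L^2}.
\end{equation}

\textbf{Step 1: weights.} Let $k\in\R$, $u=\<v\>^kh$ and $\varpi=\<v'\>^k/\<v\>^k$. Then
\begin{align*}
(A_gh,\<v\>^{2k}h)=\iiint Bg_*(\varpi uu'-u^2)
&=-\frac12\cE_g(u)+\frac{c_b}2\int(|\cdot|^\gamma*g)u^2\\
&\quad+\iiint Bg_*(\varpi-1)u(u'-u)+\int\frac{A_g^*\<\cdot\>^k}{\<v\>^k}u^2 .
\end{align*}
By \eqref{seg}, $|\varpi-1|\ls\theta\<v_*\>^{C_k}$. The Cauchy--Schwarz inequality, Lemma \ref{basic}(i) and \eqref{coer} yield
\begin{equation}\label{gard}
(A_gh,\<v\>^{2k}h)\le-c\|h\|^2_{H^s_{k+\gamma/2}}+C\Theta\|h\|^2_{L^2_k}.
\end{equation}
Replacing $(h,k)$ by $(\<v\>^{2k}h,-k)$ gives the same inequality for $A_g^*$.

For $k\ge4$, the operator $R_g$ is bounded on $L^1_k$ by Lemma \ref{basic}(ii), and on $L^\infty_k$ by Lemma \ref{point}. Hence $R_g$ is bounded on $L^2_k$, and $R_g^*$ on $L^2_{-k}$, with norm $O(\Theta)$.

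\textbf{Step 2: derivatives.} Let $h$ solve one of the four equations, with time reversed for the adjoint ones and initial time $0$. For $0\le i\le j$ put
\[
k_i=k_0-2i/s,\qquad\mathsf E_i=\sum_{|\alpha|\le i}\|\p^\alpha h\|^2_{L^2_{k_i}},\qquad\mathsf D_i=\|h\|^2_{H^{i+s}_{k_i+\gamma/2}},\qquad\mathsf D_{-1}=0 .
\]
We require $k_j\ge4$ for $L_g$ and $k_0\le-4$ for $L_g^*$. There is no restriction for $A_g$ and $A_g^*$.

Differentiate the equation using $\p Q(g,h)=Q(\p g,h)+Q(g,\p h)$. Since $k_i+2s\le k_{i-1}$, estimate \eqref{upper} bounds the terms containing $A_{\p^\alpha g}$ or its adjoint, with $\alpha\ne0$, by $C\Theta\,\mathsf D_{i-1}^{1/2}\mathsf D_i^{1/2}$. With Step 1, we obtain
\[
\mathsf E_i'+c\,\mathsf D_i\le C\Theta^2(\mathsf E_i+\mathsf D_{i-1}).
\]
This propagates regularity. For $i\ge1$, interpolation gives $\mathsf E_i\ls\mathsf D_i^{1-s}\mathsf D_{i-1}^s$, because $2+\gamma/2>0$. Hence, for $t\le1$,
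\[
(t^{i/s}\mathsf E_i)'+\tfrac c2\,t^{i/s}\mathsf D_i\le C\Theta^2\big(t^{i/s}\mathsf E_i+t^{(i-1)/s}\mathsf D_{i-1}\big).
\]
Induction on $i$ gives the smoothing estimates in (ii) and (iii).

\textbf{Step 3: existence and $L^1$ bounds.} Add $\eps\Delta h$ to the equation. By \eqref{upper} and Step 1, the collision terms are of lower order than the Laplacian in the weighted spaces above. The regularized problem therefore has a solution for which these computations are valid. The estimates are uniform in $\eps$, and we let $\eps\to0$. Uniqueness follows from the estimate with $i=0$. Smoothness in time follows from the equation.

By \eqref{carl} and the maximum principle, $V_g$ preserves positivity. It also preserves mass, so it is a contraction of $L^1$. Lemma \ref{basic}(i) shows that it is bounded on $L^1_k$. Formula \eqref{duh} and Lemma \ref{basic}(ii) then give the same conclusion for $U_g$.
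\end{proof}

\end{document}
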